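\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Abs}[1]{\lVert#1\rVert}
\newcommand{\Ared}{A_{\mathrm{red}}}
\newcommand{\Hsym}{H_{\mathrm{sym}}(\Omega)}
\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Diverg}{Div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lin}{lin}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A short proof of homogenization\\ in fractional elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
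\maketitle

\begin{abstract}
This note gives a short proof of Waurick's homogenization theorem for
fractional elasticity and of the abstract result behind it. The earlier proofs
extract a convergent subsequence of solutions and identify its limit. We
instead factorize the difference of two solution operators so that the
difference of the coefficients stands between two compact operators. The
argument needs no condition on the supports of the data and covers every
fractional order in $(0,1]$.
\end{abstract}

\noindent{\footnotesize\textbf{Mathematics subject classification:}
35B27, 74Q15, 35Q74, 47A10}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

A visco-elastic composite can have memory even if its constituents have none.
For Kelvin--Voigt materials this is shown in \cite{FS,AKPS}. For the fractional
Kelvin--Voigt model, Waurick \cite{W} proved a compactness theorem that allows
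non-local coefficients and gives the effective material law as a power series
in a fractional time integral. Error estimates for periodic coefficients were
obtained later in \cite{CW}. Our aim is a simpler proof of the theorem in
\cite{W}.

The model is as follows. On an open set $\Omega\subseteq\R^d$, the displacement
$u$ and the stress $T$ caused by a force $F$ satisfy
\begin{equation}\label{eq:model}
  \mu\partial_0^2u-\Diverg T=F,\qquad T=(C+D\partial_0^\alpha)\Grad u.
\end{equation}
Here $\partial_0$ is the time derivative, $\Grad$ is the symmetrized gradient,
and $\mu,C,D$ are bounded operators acting in the space variable. Given a
sequence of such coefficients, one obtains first order systems
\[
  \bigl(\partial_0M_n(\partial_0^{-1})+A\bigr)u_n=f_n
\]
with one skew-selfadjoint operator $A$ that has compact resolvent. The task is
to pass to the limit when both $M_n$ and $f_n$ converge only weakly.

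In \cite{W} this is done with a weak-strong principle, extrapolation spaces,
two exponential weights and a splitting of the right-hand side. The simplest
proof known to us is that of Seifert, Trostorff and Waurick
\cite[Theorem 14.1.1 and Lemma 14.1.2]{STW}; see \cite{BSW,BSTW} for
extensions. They fix a frequency, which leaves a sequence of operators
$S_n=(B_n+A)^{-1}$ with bounded $B_n$ converging weakly to some $B$. They then
bound the solutions in the graph norm of $A$, extract a convergent subsequence,
pass to the limit in the equation, and return to the whole sequence by
uniqueness. A further argument by contradiction gives convergence of $S_n$ to
$S=(B+A)^{-1}$ in norm.

We keep the reduction to a fixed frequency and replace all the subsequent steps
by one formula. With $R=(1+A)^{-1}$,
\begin{equation}\label{eq:intro}
  S_n-S=\bigl(1+S_n(1-B_n)\bigr)\;R\,(B-B_n)\,S.
\end{equation}
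The first factor is bounded uniformly in $n$. The rest is a weakly null
sequence between two compact operators, so it tends to zero in norm. Thus no
subsequence of solutions is chosen and no limit has to be identified. We also
do without the compactness theorem for analytic material laws used in \cite{W}.

The ingredients of \eqref{eq:intro} are classical. They are the second
resolvent identity and a common compact factor of all $S_n$, as in the theory
of collectively compact operators \cite{An}. Measuring a perturbation in a norm
of negative order is also a known idea in homogenization. Borisov \cite{Bo}
characterizes norm resolvent convergence under lower order perturbations in
this way, and a norm resolvent estimate for two operators of the form $B+A$ is
the starting point of Dang, Gorb and Jim\'enez Bola\~nos
\cite[Section 2.1]{DGJ}. What we contribute is the observation that
\eqref{eq:intro} settles the whole limit passage in \cite{W}.

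In the first part of the note we set up the equations and state the theorem.
In the second part we reduce it to an abstract result and prove the latter.
Apart from textbook functional analysis, we quote only Picard's well-posedness
theorem, which concerns a single equation.

\section{Setting}

All Hilbert spaces are complex. Let $H$ be one, and let $\nu>0$. We write
$H_{\nu,0}(\R;H)$ for $L_2(\R,e^{-2\nu s}\,\mathrm{d}s;H)$ and $\partial_0$ for
the derivative in this space. The Fourier--Laplace transformation, given on
test functions by
\[
  \cL_\nu f(t)=\frac1{\sqrt{2\pi}}\int_\R e^{-(it+\nu)s}f(s)\,\mathrm{d}s,
\]
is unitary from $H_{\nu,0}(\R;H)$ onto $L_2(\R;H)$. It turns $\partial_0^{-1}$
into multiplication by
\[
  z_t\coloneqq(it+\nu)^{-1}\qquad(t\in\R).
\]
For $r>0$ let
\[
  B(r,r)\coloneqq\{z\in\C;\ \abs{z-r}<r\}=\{z\neq0;\ \Re z^{-1}>1/(2r)\}.
\]
If $\nu>1/(2r)$ and $M\colon B(r,r)\to L(H)$ is bounded and analytic, then
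$M(\partial_0^{-1})$ is defined by
\[
  \bigl(\cL_\nu M(\partial_0^{-1})f\bigr)(t)=M(z_t)\,\cL_\nu f(t).
\]
The principal branch of $z^\alpha$ gives $\partial_0^{-\alpha}$. For $\gamma>0$
we call such an $M$ a \emph{$(\gamma)$-material law} if
$\Re z^{-1}M(z)\geq\gamma$ for all $z\in B(r,r)$.

Let $A$ be skew-selfadjoint in $H$, and let $B\in L(H)$ satisfy
$\Re B\geq\gamma$. Since $\Re\langle h,Ah\rangle=0$ on $D(A)$, the closed
operator $B+A$ and its adjoint $B^*-A$ are both bounded below by $\gamma$.
Hence $B+A$ is invertible and
\begin{equation}\label{eq:inv}
  \Abs{(B+A)^{-1}}\leq1/\gamma.
\end{equation}
The corresponding statement in space-time is due to Picard.

\begin{thm}[{\cite{Pi}; see \cite[Theorem 6.2.1]{STW} and
\cite[Section 3]{BSW}}]\label{thm:picard}
Let $A$ be skew-selfadjoint in $H$, let $M$ be a $(\gamma)$-material law on
$B(r,r)$, and let $\nu>1/(2r)$. Then $S(z)\coloneqq(z^{-1}M(z)+A)^{-1}$ is
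bounded and analytic on $B(r,r)$. The operator
$\partial_0M(\partial_0^{-1})+A$ is closable in $H_{\nu,0}(\R;H)$, and its
closure has the bounded inverse $\cS\coloneqq S(\partial_0^{-1})$. This inverse
is causal: if $f$ vanishes on $(-\infty,a)$, so does $\cS f$.
\end{thm}

From now on $\partial_0M(\partial_0^{-1})+A$ stands for the
closure,\footnote{One may start from the intersection of the domains of
$\partial_0$ and $A$, or, as in \cite{W}, from the $D(A)$-valued functions with
a derivative in $H_{\nu,0}(\R;D(A))$. Cutting off high frequencies shows that
the closures agree.} and $\cS$ is called its \emph{solution operator}.

\section{Fractional elasticity as an evolutionary equation}\label{sec:form}

We use the formulation of \cite[Section 2]{W}. Let $\Omega\subseteq\R^d$ be
open, let $X\coloneqq L_2(\Omega)^d$, and let $\Hsym$ be the space of square
integrable fields of symmetric $d\times d$ matrices. The operator $\Grad$ from
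$X$ to $\Hsym$ acts as $u\mapsto\frac12(\partial_iu_j+\partial_ju_i)_{i,j}$ on
its maximal domain, and $\Grad_0$ is the closure of its restriction to test
functions. Put $\Diverg\coloneqq-\Grad_0^*$ and $\Diverg_0\coloneqq-\Grad^*$.

Let $E\coloneqq\Grad_0$ for Dirichlet and $E\coloneqq\Grad$ for Neumann
boundary conditions. Let $Y$ be the closure of the range of $E$, and let
$\Pi\colon\Hsym\to Y$ be the orthogonal projection. Then $G\coloneqq\Pi E$ is
just $E$ regarded as an operator into $Y$. It is closed and densely defined,
its range is dense, and $G^*=E^*\Pi^*$. As $G^{**}=G$, the operator
\[
  \Ared\coloneqq\begin{pmatrix}0&-G^*\\G&0\end{pmatrix}
\]
is skew-selfadjoint in $X\oplus Y$. In the unknowns $\partial_0u$ and $\Pi T$,
the system \eqref{eq:model} reads
\begin{equation}\label{eq:system}
  \left(\partial_0\begin{pmatrix}\mu&0\\
  0&\bigl(\Pi(C+D\partial_0^\alpha)\Pi^*\bigr)^{-1}\end{pmatrix}-\Ared\right)
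  \begin{pmatrix}\partial_0u\\ \Pi T\end{pmatrix}
  =\begin{pmatrix}F\\0\end{pmatrix}.
\end{equation}

One class of material laws will cover both these systems and their limits. Fix
$\alpha\in(0,1]$ and $0<c\leq b$. Put $q\coloneqq b/c$ and
$\sigma\coloneqq\sin(\alpha\pi/2)$, and define $r,\gamma>0$ by
\begin{equation}\label{eq:const}
  (2r)^\alpha=\frac{\sigma}{4q^2},\qquad
  \gamma=\min\Bigl\{c,\frac{\sigma}{2b}\Bigr\}.
\end{equation}

\begin{lem}\label{lem:law}
Let $\mu\in L(X)$ and $K_0,K_1,\ldots\in L(Y)$ satisfy
\begin{equation}\label{eq:class}
  \mu=\mu^*,\quad c\leq\mu\leq b,\qquad K_0=K_0^*\geq1/b,\qquad
  \Abs{K_\ell}\leq q^\ell/c\quad(\ell\geq0).
\end{equation}
Then
\begin{equation}\label{eq:law}
  M(z)\coloneqq\diag\Bigl(\mu,\ z^\alpha\sum_{\ell=0}^\infty
  (-z^\alpha)^\ell K_\ell\Bigr)
\end{equation}
is a $(\gamma)$-material law on $B(r,r)$.
\end{lem}

\begin{proof}
On $B(r,r)$ we have $\abs z<2r<1$ and $q\abs z^\alpha\leq\sigma/(4q)\leq1/4$.
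So the $\ell$th term of the series has norm at most $4^{-\ell}/c$, and $M$ is
bounded and analytic. The terms with $\ell\geq1$ have total norm at most
$2q\abs z^\alpha/c\leq\sigma/(2b)$. Since $\abs{\arg z}<\pi/2$, we have
$\Re z^{\alpha-1}\geq\sigma\abs z^{\alpha-1}$. Therefore
\[
  \Re\Bigl(z^{\alpha-1}\sum_{\ell=0}^\infty(-z^\alpha)^\ell K_\ell\Bigr)
  \geq\abs z^{\alpha-1}\Bigl(\frac\sigma b-\frac\sigma{2b}\Bigr)
  \geq\frac\sigma{2b}.
\]
Finally, $\Re z^{-1}\mu\geq c/(2r)\geq c$.
\end{proof}

Suppose that $\mu\in L(X)$ and $C,D\in L(\Hsym)$ have norm at most $b$, and
that $\mu,D$ are selfadjoint with $\mu,D\geq c$. Put
$\widetilde C\coloneqq\Pi C\Pi^*$ and $\widetilde D\coloneqq\Pi D\Pi^*$. Then
$\Abs{\widetilde C}\leq b$ and $c\leq\widetilde D\leq b$, so \eqref{eq:class}
holds for
\begin{equation}\label{eq:K}
  K_\ell\coloneqq\widetilde D^{-1}
  \bigl(\widetilde C\widetilde D^{-1}\bigr)^\ell.
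\end{equation}
For $z\in B(r,r)$ the Neumann series gives
\[
  \bigl(\widetilde C+z^{-\alpha}\widetilde D\bigr)^{-1}
  =z^\alpha\widetilde D^{-1}
   \bigl(1+z^\alpha\widetilde C\widetilde D^{-1}\bigr)^{-1}
  =z^\alpha\sum_{\ell=0}^\infty(-z^\alpha)^\ell K_\ell.
\]
Thus the material law in \eqref{eq:system} is of the form \eqref{eq:law}, and
Theorem \ref{thm:picard} shows that \eqref{eq:system} is well-posed for
$\nu>1/(2r)$.

\section{The homogenization theorem}

The result is stated in terms of the following notion of convergence.

\begin{defn}
Let $P_n$ and $P$ be operators in a Hilbert space, each mapping its domain
bijectively onto the whole space. We say that $(P_n)_n$ \emph{strongly
$G$-converges} to $P$, and write $P_n\xrightarrow{s\text{-}G}P$, if
$f_n\rightharpoonup f$ implies $P_n^{-1}f_n\rightharpoonup P^{-1}f$.
\end{defn}

We keep the notation of Section \ref{sec:form}, so both boundary conditions are
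included.

\begin{thm}[{cf.\ \cite[Theorem 3.1]{W}}]\label{thm:main}
Let $\alpha\in(0,1]$, and assume that $D(E)$ with the graph norm is compactly
embedded in $X$. Let $(\mu_n)_n$ be bounded in $L(X)$, and let $(C_n)_n$ and
$(D_n)_n$ be bounded in $L(\Hsym)$. Assume that $\mu_n$ and $D_n$ are
selfadjoint with $\mu_n,D_n\geq c$ for some $c>0$ and all $n$. Then there are
$\nu_0>0$, a subsequence $(n_k)_k$, and operators $\mu\in L(X)$ and
$D,K_1,K_2,\ldots\in L(Y)$ such that, for every $\nu\geq\nu_0$,
\begin{multline*}
  \partial_0\begin{pmatrix}\mu_{n_k}&0\\
  0&\bigl(\Pi(C_{n_k}+D_{n_k}\partial_0^\alpha)\Pi^*\bigr)^{-1}\end{pmatrix}
  -\Ared\\
  \xrightarrow{s\text{-}G}\quad
  \partial_0\begin{pmatrix}\mu&0\\
  0&\partial_0^{-\alpha}D^{-1}+\partial_0^{-\alpha}\sum_{\ell=1}^\infty
  (-\partial_0^{-\alpha})^\ell K_\ell\end{pmatrix}-\Ared
\end{multline*}
in $H_{\nu,0}(\R;X\oplus Y)$. For every $a\in\R$, the same holds in the
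subspace of functions vanishing on $(-\infty,a)$.
\end{thm}

\begin{rem}
(a) The theorem in \cite{W} is the assertion about the subspaces, for
$\alpha\in[1/2,1]$ and with a subsequence that may depend on $\nu$.

(b) The proof shows that $\mu$, $D^{-1}$ and $K_\ell$ are limits, in the weak
operator topology, of $\mu_{n_k}$ and of the operators \eqref{eq:K} formed from
$C_{n_k}$ and $D_{n_k}$. It also shows that the limit equation is well-posed
and causal, and that for a fixed right-hand side the solutions converge in
norm.
\end{rem}

Theorem \ref{thm:main} will be deduced from an abstract result in the next
section.

\section{An abstract convergence result}

For general material laws the statement is the following.

\begin{thm}[{cf.\ \cite[Theorem 4.1]{W} and
\cite[Theorem 14.1.1]{STW}}]\label{thm:abstract}
Let $A$ be skew-selfadjoint in $H$ with compact resolvent, and let
$r,\gamma>0$ and $\nu>1/(2r)$. Let $M_n$ and $M$ be $(\gamma)$-material laws on
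$B(r,r)$ such that $M_n(z)\to M(z)$ in the weak operator topology for every
$z\in B(r,r)$. Then
\[
  \partial_0M_n(\partial_0^{-1})+A\ \xrightarrow{s\text{-}G}\
  \partial_0M(\partial_0^{-1})+A\qquad\text{in }H_{\nu,0}(\R;H),
\]
and the solution operators converge in the strong operator topology.
\end{thm}

The proof is given in Section \ref{sec:proof}. The theorem contains
\cite[Theorem 4.1]{W}. There the weak convergence of $M_n(z)$ is locally
uniform in $z$, and the right-hand sides must also converge in a second
weighted space and have uniformly small tails at $-\infty$. That these
conditions can be dropped is implicit in \cite[Theorem 14.1.1]{STW}.

To apply Theorem \ref{thm:abstract} we need that $\Ared$ has compact resolvent.
This is known, cf.\ \cite[Lemma 4.4]{W}, and can be read off from the singular
vectors of $G$.

\begin{lem}\label{lem:compact}
If $D(G)$ is compactly embedded in $X$, then $(1-\Ared)^{-1}$ is compact.
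\end{lem}

\begin{proof}
By von Neumann's theorem \cite[Theorem V.3.24]{Ka}, $G^*G$ is selfadjoint and
non-negative. The operator $(1+G^*G)^{-1}$ maps $X$ boundedly into $D(G)$ and
is therefore compact in $X$. So $X$ has an orthonormal basis $(e_j)_j$ with
$G^*Ge_j=s_j^2e_j$ and $0\leq s_j\to\infty$. The identity
\[
  \langle e_j,x\rangle+\langle Ge_j,Gx\rangle=(1+s_j^2)\langle e_j,x\rangle
  \qquad(x\in D(G))
\]
shows that the $Ge_j$ are mutually orthogonal, and that the $e_j$ are total in
$D(G)$ for the graph norm. As $G$ has dense range, the $Ge_j$ are total in $Y$.
Hence $X\oplus Y$ is the orthogonal sum of the spaces
$H_j\coloneqq\lin\{(e_j,0),(0,Ge_j)\}$. Now
\[
  \Ared(e_j,0)=(0,Ge_j),\qquad\Ared(0,Ge_j)=-s_j^2(e_j,0),\qquad
  \abs{Ge_j}=s_j.
\]
So $\Ared$ leaves $H_j$ invariant, and
$\abs{(1-\Ared)h}^2=(1+s_j^2)\abs h^2$ for $h\in H_j$. Thus $(1-\Ared)^{-1}$ is
block diagonal, with finite-dimensional blocks whose norms tend to zero.
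\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $b\geq c$ bound the norms of all $\mu_n,C_n,D_n$. Take $r,\gamma$ from
\eqref{eq:const}, and put $\nu_0\coloneqq1/r$. By Section \ref{sec:form}, the
material law $M_n$ of the $n$th system has the form \eqref{eq:law}, with
coefficients $\mu_n$ and $K_{\ell,n}$ satisfying \eqref{eq:class}.

The spaces $X$ and $Y$ are separable. A diagonal argument therefore gives a
subsequence along which $\mu_n\to\mu$ and $K_{\ell,n}\to K_\ell$, for all
$\ell\geq0$, in the weak operator topology. The conditions \eqref{eq:class}
pass to such limits. In particular $D\coloneqq K_0^{-1}$ exists in $L(Y)$, and
by Lemma \ref{lem:law} the limits define a $(\gamma)$-material law $M$. It is
the one in the assertion. The series for $M_{n_k}(z)$ converges termwise and
has the majorant $\sum_\ell4^{-\ell}/c$. Hence $M_{n_k}(z)\to M(z)$ in the weak
operator topology for each $z\in B(r,r)$.

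By Lemma \ref{lem:compact}, Theorem \ref{thm:abstract} applies with
$A=-\Ared$ and gives the convergence in $H_{\nu,0}(\R;X\oplus Y)$ for all
$\nu\geq\nu_0$. By causality, all solution operators leave the closed subspace
of functions vanishing on $(-\infty,a)$ invariant. Their restrictions are thus
the solution operators in that subspace, and the last assertion follows.
\end{proof}

\section{The factorization and the proof of Theorem
\ref{thm:abstract}}\label{sec:proof}

We first treat a fixed frequency. The following statement is
\cite[Lemma 14.1.2]{STW}; the simplification lies in its proof.

\begin{lem}\label{lem:key}
Let $A$ be skew-selfadjoint in $H$ with compact resolvent. Let
$B_n,B\in L(H)$ satisfy $\Re B_n,\Re B\geq\gamma>0$, and let $B_n\to B$ in the
weak operator topology. Then $S_n\coloneqq(B_n+A)^{-1}$ converges in norm to
$S\coloneqq(B+A)^{-1}$.
\end{lem}

\begin{proof}
Put $R\coloneqq(1+A)^{-1}$. Applying $S_n$ to $1=(B_n+A)R+(1-B_n)R$ gives
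$S_n=U_nR$ with $U_n\coloneqq1+S_n(1-B_n)$. The resolvent identity
$S_n-S=S_n(B-B_n)S$ thus becomes
\begin{equation}\label{eq:key}
  S_n-S=U_n\,R\,(B-B_n)\,S.
\end{equation}
The weakly convergent sequence $(B_n)_n$ is bounded, hence so is $(U_n)_n$ by
\eqref{eq:inv}. Since $R$ is compact, $R(B-B_n)\to0$ strongly, and therefore
uniformly on compact sets. Since $S=(1+S(1-B))R$ is compact too,
$\Abs{R(B-B_n)S}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Let $\cS_n=S_n(\partial_0^{-1})$ and $\cS=S(\partial_0^{-1})$ be the solution
operators from Theorem \ref{thm:picard}. The continuous functions
$\varepsilon_n(t)\coloneqq\Abs{S_n(z_t)-S(z_t)}$ are bounded by $2/\gamma$.
They tend to zero pointwise, by Lemma \ref{lem:key} with
$B_n=z_t^{-1}M_n(z_t)$. For $\phi\in H_{\nu,0}(\R;H)$, dominated convergence
gives $\abs{\varepsilon_n\cL_\nu\phi}_{L_2}\to0$. This quantity bounds
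$\abs{(\cS_n-\cS)\phi}$, so $\cS_n\to\cS$ strongly. If $f_n\rightharpoonup f$,
then $(f_n)_n$ is bounded and $\cS f_n\rightharpoonup\cS f$. By the
Cauchy--Schwarz inequality,
\[
  \abs{\langle\phi,\cS_nf_n-\cS f\rangle}
  \leq\abs{\varepsilon_n\cL_\nu\phi}_{L_2}\,\abs{f_n}
  +\abs{\langle\phi,\cS f_n-\cS f\rangle}\to0.\qedhere
\]
\end{proof}

This completes the proof of both theorems. The factorization also gives an
error bound.

\begin{rem}
In Lemma \ref{lem:key} we have $S=RV$ with $V\coloneqq1+(1-B)S$. So
\eqref{eq:key} yields
\[
  \Abs{S_n-S}\leq\Abs{U_n}\,\Abs V\,\Abs{R(B-B_n)R}.
\]
Suppose that $M$ and all $M_n$ in Theorem \ref{thm:abstract} are bounded by
$m$, and put $\kappa\coloneqq(1+1/\gamma)/\nu+m/\gamma$. As
$\abs{z_t}\leq1/\nu$, the norms of $U_n$ and $V$ at $z_t$ are at most
$\kappa/\abs{z_t}$. Hence
\[
  \Abs{\partial_0^{-3}(\cS_n-\cS)}
  \leq\kappa^2\sup_{t\in\R}\Abs{R\bigl(M_n(z_t)-M(z_t)\bigr)R}.
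\]
In the situation of Theorem \ref{thm:main}, the supremum is at most
\[
  \Abs{R\diag(\mu_n-\mu,0)R}+\sum_{\ell=0}^\infty(2r)^{\alpha(\ell+1)}
  \Abs{R\diag(0,K_{\ell,n}-K_\ell)R}.
\]
Along $(n_k)_k$ each term tends to zero because $R$ is compact, and the series
has the majorant $2\sum_\ell4^{-\ell}/c$. So after three integrations in time,
the solution operators of fractional elasticity converge in operator norm.
\end{rem}

\end{document}
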